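\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pro}{\mathcal{P}}

\title[A short proof of regularization by noise for the inviscid PE]{A short proof of regularization by noise for the inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Without noise, the inviscid primitive equations are ill-posed in non-analytic Gevrey classes, and their analytic solutions can blow up. Hu, Lin and Liu proved that the It\^o noise $\nu|\nabla|^sV\,dW$ gives local well-posedness almost surely and global solutions with high probability. Their theorem holds in Gevrey classes of order $\frac1s$ when $\frac45<s\le1$ (random diffusion), and in the analytic class when $s=0$ (random damping). We derive all of it from one contraction argument, with no energy estimates, continuation or compactness. The same argument covers every $s\in(\frac12,1]$, and it does not need the initial Gevrey radius to be large.
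\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic inviscid primitive equations (PE), or stochastic hydrostatic Euler equations,
\begin{subequations}\label{PE}
\begin{align}
&dV+(V\cdot\nabla_hV+w\partial_zV+\nabla_hp)\,dt=\nu|\nabla|^sV\,dW_t,\\
&\partial_zp=0,\\
&\nabla_h\cdot V+\partial_zw=0,
\end{align}
\end{subequations}
on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. The flow has horizontal velocity $V\in\mathbb R^2$, vertical velocity $w$ and pressure $p$. We write $\nabla_h$ for the horizontal gradient, $|\nabla|=\sqrt{-\Delta}$, and $W$ for a standard real Brownian motion. In addition to periodicity, we require that
\begin{equation}\label{BC}
V \text{ is even in } z,\qquad w\text{ is odd in } z.
\end{equation}

The deterministic system describes an ideal fluid in a thin layer, such as the ocean or the atmosphere on a planetary scale, and it is the hydrostatic limit of the Euler equations \cite{Brenier,Grenier,MW}. Since $w$ is recovered from $\nabla_h\cdot V$, it has one horizontal derivative less than $V$.

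The noise in \eqref{PE} is called \emph{random diffusion} if $0<s\le1$ and \emph{random damping} if $s=0$. Hu, Lin and Liu \cite{HLL} showed that it regularizes the system in both cases. Our aim is a short, self-contained proof of their theorem, which we obtain in the following form. The Gevrey spaces $\G^{\sigma,s}_\phi$ and the notion of solution are those of \cite{HLL}, and are recalled in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
Let $\nu>0$, and let the initial datum $V_0$ be deterministic.
\begin{itemize}
\item \textup{(Random diffusion, Corollary~\ref{cor:local} and Theorem~\ref{thm:diffusion}.)} Let $s\in(\frac12,1]$, $\sigma,\alpha,\eta>0$ and $V_0\in\G^{\sigma,s}_{\alpha+\eta}$. Almost surely, \eqref{PE} has a unique solution in $C([0,T];\G^{\sigma,s}_\eta)$ up to a stopping time $T>0$, and it depends continuously on $V_0$. Given $\varepsilon\in(0,1)$, if $\nu$ is large enough, then with probability at least $1-\varepsilon$ this solution extends to one in $C([0,\infty);\G^{\sigma,s}_\eta)$.
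\item \textup{(Random damping, Proposition~\ref{prop:damping} and Theorem~\ref{thm:damping}.)} Let $s=0$, $\sigma>\frac52$, $\phi_0>0$ and $V_0\in\G^{\sigma,1}_{\phi_0}$. Almost surely, \eqref{PE} has a unique analytic solution up to a stopping time $T>0$, and it depends continuously on $V_0$. Given $\varepsilon\in(0,1)$, if $\nu$ is large enough, then with probability at least $1-\varepsilon$ this solution is global. It then lies in $C([0,\infty);\G^{\sigma,1}_\phi)$ for an explicit radius $\phi(t)>\phi_0/2$ with $\phi(0)=\phi_0$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{HLL} and its detailed versions \cite[Theorems 3.5 and 4.3]{HLL}. There the first part is proved for $s\in(\frac45,1]$ and $\sigma\in(\frac8{5s},2)$, and global existence requires $\alpha$ to be large in terms of $\varepsilon$.

With full viscosity, the deterministic PE are globally well-posed \cite{CT}. Without viscosity they are ill-posed in Sobolev spaces and non-analytic Gevrey classes \cite{Renardy,HKN,ILT}. Analytic solutions exist for a short time \cite{KTVZ,GILT}, also under general multiplicative noise \cite{HL}, but deterministic ones may blow up \cite{CINT,Wong}. Glatt-Holtz and Vicol \cite{GV} used random damping to obtain global solutions of the Euler equations with high probability. Random diffusion was introduced by Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW} for the surface quasi-geostrophic equation. It was then studied for other active scalars in \cite{RS,ARS}, where the condition $s>\frac12$ already appears, and for the Prandtl equation in \cite{WZ}.

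For random diffusion, the proof in \cite{HLL} follows the scheme of \cite{BNSW}. It builds a local solution at Sobolev index $\sigma s<2$, which calls for anisotropic convolution estimates with optimized exponents. It then proves an energy inequality and continues the solution through a decreasing sequence of radii. Random damping is treated separately, by Galerkin approximation, nonlinear estimates from \cite{GILT}, and a bootstrap.

Three observations let us dispense with these steps. First, the theorem allows a loss of radius, and any such loss buys as many derivatives as we wish. We may therefore work at a Sobolev index above $\frac52$, where the crudest bound on the nonlinearity suffices. Second, if the supremum in time is taken \emph{inside} the sum over frequencies, the Duhamel integral recovers the lost derivative with a constant independent of the time interval. A single contraction then gives both local and global solutions, according to the choice of a time-dependent radius. Third, a change of clock turns random damping into the deterministic equation, which is the case $\nu=0$ of the same contraction. No result about the PE is quoted in the proof.

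The tools themselves are known. The random radius $\alpha+\beta t-\nu W_t$ and the use of the subadditivity of $|k|^s$ come from \cite{BNSW}, and we use them as in \cite{HLL,WZ}. Fixed points in exponentially weighted Fourier norms with the time supremum inside go back to Duchon and Robert \cite{DR}; compare the spaces of Chemin and Lerner \cite{CL}. Trading a shrinking radius for a derivative is the Cauchy--Kovalevskaya mechanism, in the Fourier form of \cite{LO,Chemin}. A radius growing like $\sqrt t$ was used for the Navier--Stokes equations by Lemari\'e-Rieusset \cite{LR}; see \cite{ALN} for the periodic case. The change of clock appears in the work of Chiodaroli, Feireisl and Flandoli \cite{CFF} on the stochastic Euler system. Our contribution is to combine these ideas so that one estimate proves the whole theorem.

Section~\ref{sec:pre} fixes the setting. We treat random diffusion in Section~\ref{sec:diffusion} and random damping in Section~\ref{sec:damping}, and comment on the range of $s$ in Section~\ref{sec:conclusion}. The one nonlinear lemma is proved in Appendix~\ref{app}.

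\section{Preliminaries}\label{sec:pre}

Frequencies $k=(k',k_3)$, $j$ and $l$ range over $2\pi\mathbb Z^3\setminus\{0\}$, so that $|k|\ge1$. We write $\hat f_k$ for the Fourier coefficients of $f$, and $A=|\nabla|$. As in \cite{HLL}, data and solutions take values in
\[
H=\Big\{f\in L^2(\mathbb T^3;\mathbb R^2):\ f\text{ is even in }z,\quad \int_{\mathbb T^3}f=0,\quad \nabla_h\cdot\int_0^1f\,dz=0\Big\}.
\]
For $s\in(0,1]$ and $\sigma,\phi\ge0$, let $\G^{\sigma,s}_\phi$ be the space of those $f\in H$ for which
\[
\|f\|_{\G^{\sigma,s}_\phi}^2=\sum_k|k|^{2\sigma s}e^{2\phi|k|^s}|\hat f_k|^2<\infty.
\]
On $H$ this norm is equivalent to the inhomogeneous one used in \cite{HLL}. If the radius $\phi\geq0$ is a continuous function on an interval $I$, then $V\in C(I;\G^{\sigma,s}_\phi)$ means that $t\mapsto e^{\phi(t)A^s}V(t)$ is continuous in $\G^{\sigma,s}_0$. This property persists if $\sigma$ is lowered or $\phi$ is replaced by a smaller continuous radius. We read $[0,T]$ as $[0,\infty)$ when $T=\infty$.

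Put
\[
w(f)=-\int_0^z\nabla_h\cdot f\,d\tilde z,\qquad Q(f,g)=f\cdot\nabla_hg+w(f)\,\partial_zg.
\]
The hydrostatic Leray projection $\Pro$ leaves $\hat f_k$ unchanged if $k_3\ne0$, and projects it orthogonally onto $(k')^\perp$ if $k_3=0$. It eliminates the pressure, so \eqref{PE}--\eqref{BC} becomes
\begin{equation}\label{eq:ito}
dV+\Pro Q(V,V)\,dt=\nu A^sV\,dW_t,\qquad V(0)=V_0.
\end{equation}
Following \cite{BNSW,HLL}, we interpret \eqref{eq:ito} path by path, as the equation
\[
\partial_tU+\tfrac{\nu^2}2A^{2s}U+e^{-\nu W_tA^s}\Pro Q(V,V)=0\qquad\text{for }U=e^{-\nu W_tA^s}V.
\]
Let $S(t,r)$ be the Fourier multiplier with symbol
\[
S_k(t,r)=\exp\Big(\nu(W_t-W_r)|k|^s-\tfrac{\nu^2}2(t-r)|k|^{2s}\Big).
\]
Integrating the equation for $U$ and returning to $V$ gives the equivalent form
\begin{equation}\label{eq:mild}
V(t)=S(t,0)V_0-\B(V,V)(t),\qquad \B(f,g)(t):=\int_0^tS(t,r)\Pro Q(f(r),g(r))\,dr.
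\end{equation}
A \emph{solution} on $I=[0,T]$ is a function $V\in C(I;H\cap H^1)$ that satisfies \eqref{eq:mild} in each Fourier mode. This makes sense for every continuous path $W$ with $W_0=0$. For adapted $V$, It\^o's product rule, applied to each mode, shows that \eqref{eq:mild} is almost surely equivalent to the It\^o equation \eqref{eq:ito}. The solutions we construct are adapted.

\section{Random diffusion}\label{sec:diffusion}

Let $s\in(0,1]$ and $\nu\ge0$; the value $\nu=0$ will be needed in Section~\ref{sec:damping}. We measure solutions with a radius
\[
\rho(t)=b(t)-\nu W_t,
\]
where $b:[0,\infty)\to\mathbb R$ is continuous and deterministic. Given $M\ge1$ and $\kappa>0$, we call $b$ an \emph{$(M,\kappa)$-barrier} if
\begin{equation}\label{eq:barrier}
\exp\Big((b(t)-b(r))|k|^s-\tfrac{\nu^2}2(t-r)|k|^{2s}\Big)\le Me^{-\kappa|k|(t-r)}
\end{equation}
for all $k$ and all $0\le r\le t$. The Brownian increments in $\rho$ and $S_k$ cancel, so \eqref{eq:barrier} says exactly that
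\begin{equation}\label{eq:kernel}
e^{\rho(t)|k|^s}S_k(t,r)\le Me^{-\kappa|k|(t-r)}e^{\rho(r)|k|^s}.
\end{equation}

\subsection{Local existence}

Let $\sigma s>\frac52$, and let $I=[0,T]$, with $T\le\infty$, be an interval on which $\rho\ge0$. For $V:I\to H$ with continuous Fourier coefficients, set
\[
V_k^*=\sup_{t\in I}e^{\rho(t)|k|^s}|\hat V_k(t)|,\qquad \|V\|_X^2=\sum_k|k|^{2\sigma s}(V_k^*)^2.
\]
The functions of finite norm form a Banach space $X$. We have $\|V(t)\|_{\G^{\sigma,s}_{\rho(t)}}\le\|V\|_X$, and $X\subset C(I;\G^{\sigma,s}_\rho)$ by dominated convergence. Below, $C_*$ is the constant of Lemma~\ref{lem:nonlinear} with $m=\sigma s$.

\begin{proposition}\label{prop:fixed}
In this setting, let $b$ be an $(M,\kappa)$-barrier. Then
\begin{equation}\label{eq:bilinear}
\|\B(f,g)\|_X\le\frac{C_*M}{\kappa}\|f\|_X\|g\|_X\qquad\text{for all }f,g\in X.
\end{equation}
If $\|V_0\|_{\G^{\sigma,s}_{b(0)}}\le R$ and $\kappa\ge8C_*M^2R$, then \eqref{eq:mild} has a solution $V\in X$ with $\|V\|_X\le2MR$. On this ball of data, the map $V_0\mapsto V$ is $2M$-Lipschitz.
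\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonlinear}, $\Pro Q(f,g)$ takes values in $H$, and $S(t,r)$ preserves the linear conditions that define $H$. Since $\rho\ge0$ and $|j+l|^s\le|j|^s+|l|^s$, the bound \eqref{eq:symbol} gives
\[
e^{\rho(r)|k|^s}\big|\widehat{\Pro Q(f,g)}_k(r)\big|\le\sum_{j+l=k}|j||l|f_j^*g_l^*\qquad\text{for all }r\in I.
\]
The right-hand side does not depend on $r$. Hence, by \eqref{eq:kernel},
\[
\B(f,g)_k^*\le M\sup_{t\in I}\int_0^te^{-\kappa|k|(t-r)}\,dr\sum_{j+l=k}|j||l|f_j^*g_l^*\le\frac M{\kappa|k|}\sum_{j+l=k}|j||l|f_j^*g_l^*.
\]
Now \eqref{eq:bilinear} follows from \eqref{eq:convolution}.

Taking $r=0$ in \eqref{eq:kernel} gives $\|S(\cdot,0)V_0\|_X\le M\|V_0\|_{\G^{\sigma,s}_{b(0)}}$. Consider
\[
\Phi(V)=S(\cdot,0)V_0-\B(V,V)
\]
on the closed ball of radius $2MR$ in $X$. By \eqref{eq:bilinear}, its Lipschitz constant there is at most $4C_*M^2R/\kappa\le\frac12$. As $\|\Phi(0)\|_X\le MR$, it maps the ball into itself, and so it has a fixed point. For two data $V_0,V_0'$, the fixed points satisfy
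\[
\|V-V'\|_X\le M\|V_0-V_0'\|_{\G^{\sigma,s}_{b(0)}}+\tfrac12\|V-V'\|_X,
\]
which is the last assertion.
\end{proof}

The fixed point is the limit of the iterates $\Phi^n(0)$, whose values at time $t$ depend only on $W|_{[0,t]}$. Thus $V(\cdot\wedge T)$ is adapted whenever $T$ is a stopping time.

For local results we use linear barriers. Suppose that
\begin{equation}\label{eq:range}
\nu>0\ \text{ and }\ s\in(\tfrac12,1],\qquad\text{or}\qquad\nu=0\ \text{ and }\ s=1.
\end{equation}
Then for every $\kappa>0$ there is $\beta_\kappa\geq0$ such that
\begin{equation}\label{eq:linear}
\beta_\kappa|k|^s+\tfrac{\nu^2}2|k|^{2s}\ge\kappa|k|\qquad\text{for all }k.
\end{equation}
Indeed, in the first case the second term alone suffices for all but finitely many $k$. In the second case, take $\beta_\kappa=\kappa$. So $b(t)=b_0-\beta_\kappa t$ is a $(1,\kappa)$-barrier for every $b_0\in\mathbb R$.

\begin{proposition}\label{prop:unique}
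Assume \eqref{eq:range}, and let $T<\infty$ and $\eta>0$. Two solutions $V,V'$ on $[0,T]$ that have the same datum and are bounded in $\G^{0,s}_\eta$ coincide.
\end{proposition}

\begin{proof}
Let $t_0$ be the largest time such that $V=V'$ on $[0,t_0]$, and suppose that $t_0<T$. Since $S(t,r)=S(t,t_0)S(t_0,r)$, we may restart \eqref{eq:mild} at $t_0$ with the path $W_{t_0+\cdot}-W_{t_0}$. So assume that $t_0=0$, and take $\sigma=3/s$ in the definition of $X$.

The coefficients of both solutions are bounded by $Ke^{-\eta|k|^s}$ for some $K>0$. Whenever $0\le\rho\le\eta/2$ on $I\subset[0,T]$, their norms in $X$ are therefore at most
\[
R=K\Big(\sum_k|k|^6e^{-\eta|k|^s}\Big)^{1/2}.
\]
Take $\kappa=4C_*R$ and $b(t)=\eta/4-\beta_\kappa t$. Then choose $\delta\in(0,T]$ so small that $0\le\rho\le\eta/2$ on $I=[0,\delta]$. Since $V'-V=\B(V-V',V)+\B(V',V-V')$, estimate \eqref{eq:bilinear} gives $\|V-V'\|_X\le\frac12\|V-V'\|_X$. Thus $V=V'$ on $[0,\delta]$, contrary to the choice of $t_0$.
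\end{proof}

For the rest of this section, fix $s\in(\frac12,1]$ and $\sigma,\alpha,\eta>0$, and let $\nu>0$. We apply Proposition~\ref{prop:fixed} with the index $\sigma'=\sigma+3/s$, for which $\sigma's>\frac52$, and with the corresponding constant $C_*$. Half of $\alpha$ pays for the three extra derivatives:
\begin{equation}\label{eq:embed}
\|V_0\|_{\G^{\sigma',s}_{\eta+\alpha/2}}\le C_0\|V_0\|_{\G^{\sigma,s}_{\alpha+\eta}},\qquad C_0=\sup_k|k|^3e^{-\alpha|k|^s/2}<\infty.
\end{equation}
For a barrier with $b(0)=\eta+\alpha/2$, we work up to the stopping time
\begin{equation}\label{eq:T}
T=\inf\{t\ge0:\ b(t)-\nu W_t\le\eta\}.
\end{equation}
It is positive for every path. On $I=[0,T]$ we have $\rho\ge\eta$, so $X$ embeds continuously in the bounded functions of $C([0,T];\G^{\sigma,s}_\eta)$.

\begin{corollary}\label{cor:local}
For each $R_0>0$ there is a stopping time $T>0$ with the following property. For every path and every $V_0$ with $\|V_0\|_{\G^{\sigma,s}_{\alpha+\eta}}\le R_0$, equation \eqref{eq:mild} has a unique solution $V\in C([0,T];\G^{\sigma,s}_\eta)$. Any two of these solutions satisfy
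\[
\sup_{t\in[0,T]}\|V(t)-V'(t)\|_{\G^{\sigma,s}_\eta}\le2C_0\|V_0-V_0'\|_{\G^{\sigma,s}_{\alpha+\eta}}.
\]
\end{corollary}

\begin{proof}
Take $\kappa=8C_*C_0R_0$ and $b(t)=\eta+\alpha/2-\beta_\kappa t$, and define $T$ by \eqref{eq:T}. In view of \eqref{eq:embed}, Proposition~\ref{prop:fixed} applies with $M=1$ and $R=C_0R_0$. Uniqueness follows from Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Global existence}

It remains to choose an increasing barrier that the Brownian path is unlikely to reach.

\begin{theorem}\label{thm:diffusion}
For every $\varepsilon\in(0,1)$ there is $K=K(\varepsilon,\alpha,\sigma,s)$ such that the following holds. If $V_0\in\G^{\sigma,s}_{\alpha+\eta}$ and $\nu^2\ge K\|V_0\|_{\G^{\sigma,s}_{\alpha+\eta}}$, then with probability at least $1-\varepsilon$, equation \eqref{eq:mild} has a unique solution $V\in C([0,\infty);\G^{\sigma,s}_\eta)$. It extends the solution of Corollary~\ref{cor:local}.
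\end{theorem}

\begin{proof}
Almost surely, $W_\theta<\alpha/2$ for small $\theta$, $W_\theta<\theta/4$ for large $\theta$, and $W_\theta/\sqrt\theta$ is bounded in between. Hence there is $L=L(\varepsilon,\alpha)\ge0$ such that
\begin{equation}\label{eq:prob}
\mathbb P\Big(W_\theta<\frac\alpha2+L\sqrt\theta+\frac\theta4\ \text{ for all }\theta\ge0\Big)\ge1-\varepsilon.
\end{equation}
Let
\[
b(t)=\eta+\frac\alpha2+L\nu\sqrt t+\frac{\nu^2t}4,
\]
and define $T$ by \eqref{eq:T}. Since $\theta\mapsto\nu W_{\theta/\nu^2}$ is a standard Brownian motion, \eqref{eq:prob} gives $\mathbb P(T=\infty)\ge1-\varepsilon$ for every $\nu>0$.

To check \eqref{eq:barrier}, put $y=\nu\sqrt{t-r}\,|k|^s$. Using $\sqrt t-\sqrt r\le\sqrt{t-r}$ and $|k|^s\le|k|\le|k|^{2s}$, we bound the exponent on its left-hand side by
\[
Ly+\frac{y^2}4-\frac{y^2}2\le2L^2-\frac{y^2}8\le2L^2-\frac{\nu^2}8|k|(t-r).
\]
So $b$ is an $(e^{2L^2},\nu^2/8)$-barrier. Take $K=64C_*C_0e^{4L^2}$. By \eqref{eq:embed}, Proposition~\ref{prop:fixed} applies with $R=C_0\|V_0\|_{\G^{\sigma,s}_{\alpha+\eta}}$ and gives a solution on $[0,T]$. By Proposition~\ref{prop:unique}, this solution is unique and agrees with the local one.
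\end{proof}

\begin{remark}
If $\alpha\ge4\ln(1/\varepsilon)$, as in \cite{HLL}, one can take $L=0$. The term $L\nu\sqrt t$ serves only to allow small $\alpha$.
\end{remark}

\section{Random damping}\label{sec:damping}

Now let $s=0$ and $\nu>0$. Then $S(t,r)=Z_t/Z_r$ is a scalar. Here
\[
Z_t=e^{\nu W_t-\nu^2t/2},\qquad\text{and we set}\qquad\tau(t)=\int_0^tZ_r\,dr.
\]
The clock $\tau$ is $C^1$ with positive derivative. Write
\begin{equation}\label{eq:clock}
V(t)=Z_t\,v(\tau(t)).
\end{equation}
Since $Q$ is bilinear and $d\tau=Z_t\,dt$, the function $V$ solves \eqref{eq:mild} if and only if
\begin{equation}\label{eq:det}
v(\theta)=V_0-\int_0^\theta\Pro Q(v,v)(\theta')\,d\theta'
\end{equation}
on the corresponding interval. This is the deterministic inviscid PE. It is also \eqref{eq:mild} with $\nu=0$ and $s=1$, so Propositions~\ref{prop:fixed} and~\ref{prop:unique} apply to it.

Fix $\sigma>\frac52$ and $\phi_0>0$, and let $C_*$ be the constant of Lemma~\ref{lem:nonlinear} with $m=\sigma$. Every real analytic field in $H$ belongs to $\G^{\sigma,1}_{\phi_0}$ for some $\phi_0>0$.

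\begin{proposition}\label{prop:damping}
For $R>0$, let
\[
\psi(t)=\phi_0-8C_*R\,\tau(t),\qquad T=\inf\{t\ge0:\ \psi(t)\le\phi_0/2\}>0.
\]
For every path and every $V_0$ with $\|V_0\|_{\G^{\sigma,1}_{\phi_0}}\le R$, equation \eqref{eq:mild} with $s=0$ has a solution $V\in C([0,T];\G^{\sigma,1}_\psi)$. It is unique among solutions that are locally bounded in $\G^{0,1}_\eta$ for some $\eta>0$. Any two of these solutions satisfy
\[
\|V(t)-V'(t)\|_{\G^{\sigma,1}_{\psi(t)}}\le2Z_t\|V_0-V_0'\|_{\G^{\sigma,1}_{\phi_0}},\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
Let $\kappa=8C_*R$. For $\nu=0$ and $s=1$, the function $b(\theta)=\phi_0-\kappa\theta$ is a $(1,\kappa)$-barrier. Proposition~\ref{prop:fixed} gives a solution $v\in C([0,\phi_0/\kappa];\G^{\sigma,1}_b)$ of \eqref{eq:det}, which is $2$-Lipschitz in $V_0$. Define $V$ by \eqref{eq:clock}, and note that $\psi=b\circ\tau$. The process $V$ is adapted because $v$ is deterministic. Conversely, \eqref{eq:clock} turns any other solution in the stated class into a solution of \eqref{eq:det}, which equals $v$ by Proposition~\ref{prop:unique}.
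\end{proof}

The solution is thus global as soon as the clock never advances far enough.

\begin{theorem}\label{thm:damping}
Let $\varepsilon\in(0,1)$ and $V_0\in\G^{\sigma,1}_{\phi_0}$, and suppose that
\[
\nu^2>\frac{64C_*}{\varepsilon^2\phi_0}\|V_0\|_{\G^{\sigma,1}_{\phi_0}}.
\]
Then with probability at least $1-\varepsilon$, equation \eqref{eq:mild} with $s=0$ has a unique solution $V\in C([0,\infty);\G^{\sigma,1}_\phi)$, where
\begin{equation}\label{eq:radius}
\phi(t)=\phi_0-\frac{32C_*}{\varepsilon^2\nu^2}\|V_0\|_{\G^{\sigma,1}_{\phi_0}}\big(1-e^{-\nu^2t/4}\big)>\frac{\phi_0}2.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $V_0\ne0$. The process $N_t=e^{\nu W_t/2-\nu^2t/8}$ is a positive continuous martingale with $N_0=1$. By Doob's maximal inequality, $\sup_{t\ge0}N_t\le1/\varepsilon$ with probability at least $1-\varepsilon$. On this event,
\[
Z_t=N_t^2e^{-\nu^2t/4}\le\varepsilon^{-2}e^{-\nu^2t/4},\qquad\text{so}\qquad\tau(t)\le\frac4{\varepsilon^2\nu^2}\big(1-e^{-\nu^2t/4}\big).
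\]
Apply Proposition~\ref{prop:damping} with $R=\|V_0\|_{\G^{\sigma,1}_{\phi_0}}$. Then $\psi\ge\phi>\phi_0/2$ at all times, and hence $T=\infty$.
\end{proof}

\begin{remark}
Up to the value of the constant, the radius \eqref{eq:radius} is that of \cite[Theorem 4.3]{HLL}, with $\varepsilon^{-2}\|V_0\|$ in place of $\varepsilon^{-4}\|V_0\|+1$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Every part of Theorem~\ref{thm:main} comes from the bilinear estimate \eqref{eq:bilinear}. A decreasing barrier gives local existence and uniqueness, and an increasing one gives global existence. The case $\nu=0$, read on a random clock, gives the results on damping. The intermediate propositions of \cite{HLL}, which control $U$ at low Sobolev index and show that its norm decreases, are neither used nor reproved here.

The range $s\le\frac45$ was left open in \cite{HLL}, and the argument above settles $\frac12<s\le\frac45$. It stops at $s=\frac12$, where \eqref{eq:linear} forces $\kappa\le\nu^2/2$; for $0<s<\frac12$, \eqref{eq:linear} fails for every $\kappa>0$. The It\^o correction $\frac{\nu^2}2A^{2s}$ has order one at $s=\frac12$. Abdo, Lin and Tan \cite{ALT} found that order one is also the threshold between well-posedness and ill-posedness for the deterministic two-dimensional PE with fractional horizontal dissipation. We have not proved that $s=\frac12$ is sharp for \eqref{PE}.

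\appendix
\section{Nonlinear estimates}\label{app}

For a nonnegative sequence $a=(a_k)$, write $|a|_m=\big(\sum_k|k|^{2m}a_k^2\big)^{1/2}$.

\begin{lemma}\label{lem:nonlinear}
Let $m>\frac52$ and $C_*=2^m\big(\sum_l|l|^{2-2m}\big)^{1/2}<\infty$. If $f,g\in H\cap H^m$, then $\Pro Q(f,g)\in H$ and
\begin{equation}\label{eq:symbol}
\big|\widehat{\Pro Q(f,g)}_k\big|\le\sum_{j+l=k}|j||l||\hat f_j||\hat g_l|.
\end{equation}
Moreover, for nonnegative sequences $a$ and $c$,
\begin{equation}\label{eq:convolution}
\Big|\Big(\frac1{|k|}\sum_{j+l=k}|j||l|a_jc_l\Big)_k\Big|_m\le C_*|a|_m|c|_m.
\end{equation}
\end{lemma}

\begin{proof}
The function $\nabla_h\cdot f$ is even in $z$ and has zero vertical average, so $w=w(f)$ is periodic and odd in $z$. The field $(f,w)$ is divergence free and $g\in C^1$. Hence $Q(f,g)=((f,w)\cdot\nabla)g$ lies in $L^2$, is even in $z$ and has zero mean, which gives $\Pro Q(f,g)\in H$.

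We have $\hat w_j=0$ if $j_3=0$, and $\hat w_j=-j'\cdot\hat f_j/j_3$ otherwise. In both cases the vector $(\hat f_j,\hat w_j)$ has length at most $|j||\hat f_j|$. Since
\[
\widehat{Q(f,g)}_k=i\sum_{j+l=k}\big((\hat f_j,\hat w_j)\cdot l\big)\,\hat g_l
\]
and $\Pro$ is an orthogonal projection in each mode, \eqref{eq:symbol} follows.

For $j+l=k$ we have $|k|^{m-1}\le2^{m-1}(|j|^{m-1}+|l|^{m-1})$. By Young's inequality $\|u*u'\|_{\ell^2}\le\|u\|_{\ell^2}\|u'\|_{\ell^1}$, the left-hand side of \eqref{eq:convolution} is at most
\[
2^{m-1}\Big(|a|_m\sum_l|l|c_l+|c|_m\sum_j|j|a_j\Big).
\]
Finally, the Cauchy--Schwarz inequality gives $\sum_l|l|c_l\le\big(\sum_l|l|^{2-2m}\big)^{1/2}|c|_m$, and likewise for $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT}
E.~Abdo, Q.~Lin, and C.~Tan.
Well-posedness and ill-posedness of the primitive equations with fractional horizontal dissipation.
arXiv:2508.12883, 2025.

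\bibitem{ALN}
D.~M. Ambrose, M.~C. Lopes~Filho, and H.~J. Nussenzveig~Lopes.
Existence and analyticity of the Lei--Lin solution of the Navier--Stokes equations on the torus.
arXiv:2205.12383, 2022.

\bibitem{ARS}
S.~Aryan, M.~Rosenzweig, and G.~Staffilani.
Trend to equilibrium for flows with random diffusion.
arXiv:2307.03147, 2023.

\bibitem{Brenier}
Y.~Brenier.
Remarks on the derivation of the hydrostatic Euler equations.
{\em Bull. Sci. Math.}, 127(7):585--595, 2003.

\bibitem{BNSW}
T.~Buckmaster, A.~Nahmod, G.~Staffilani, and K.~Widmayer.
The surface quasi-geostrophic equation with random diffusion.
{\em Int. Math. Res. Not.}, 2020(23):9370--9385, 2020.

\bibitem{CINT}
C.~Cao, S.~Ibrahim, K.~Nakanishi, and E.~S. Titi.
Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics.
{\em Comm. Math. Phys.}, 337(2):473--482, 2015.

\bibitem{CT}
C.~Cao and E.~S. Titi.
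Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics.
{\em Ann. of Math.}, 166:245--267, 2007.

\bibitem{Chemin}
J.-Y. Chemin.
Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray.
{\em S\'eminaires et Congr\`es}, 9:99--123, 2004.

\bibitem{CL}
J.-Y. Chemin and N.~Lerner.
Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes.
{\em J. Differential Equations}, 121:314--328, 1995.

\bibitem{CFF}
E.~Chiodaroli, E.~Feireisl, and F.~Flandoli.
Ill posedness for the full Euler system driven by multiplicative white noise.
arXiv:1904.07977, 2019.

\bibitem{DR}
J.~Duchon and R.~Robert.
Global vortex sheet solutions of Euler equations in the plane.
{\em J. Differential Equations}, 73:215--224, 1988.

\bibitem{GILT}
T.~E. Ghoul, S.~Ibrahim, Q.~Lin, and E.~S. Titi.
On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations.
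{\em Arch. Ration. Mech. Anal.}, 243(2):747--806, 2022.

\bibitem{GV}
N.~E. Glatt-Holtz and V.~C. Vicol.
Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise.
{\em Ann. Probab.}, 42(1):80--145, 2014.

\bibitem{Grenier}
E.~Grenier.
On the derivation of homogeneous hydrostatic equations.
{\em ESAIM Math. Model. Numer. Anal.}, 33(5):965--970, 1999.

\bibitem{HKN}
D.~Han-Kwan and T.~T. Nguyen.
Ill-posedness of the hydrostatic Euler and singular Vlasov equations.
{\em Arch. Ration. Mech. Anal.}, 221(3):1317--1344, 2016.

\bibitem{HL}
R.~Hu and Q.~Lin.
Local martingale solutions and pathwise uniqueness for the three-dimensional stochastic inviscid primitive equations.
{\em Stoch. Partial Differ. Equ. Anal. Comput.}, 11(4):1470--1518, 2023.

\bibitem{HLL}
R.~Hu, Q.~Lin, and R.~Liu.
Regularization by noise for the inviscid primitive equations.
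arXiv:2407.21336, 2024.

\bibitem{ILT}
S.~Ibrahim, Q.~Lin, and E.~S. Titi.
Finite-time blowup and ill-posedness in Sobolev spaces of the inviscid primitive equations with rotation.
{\em J. Differential Equations}, 286:557--577, 2021.

\bibitem{KTVZ}
I.~Kukavica, R.~Temam, V.~C. Vicol, and M.~Ziane.
Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain.
{\em J. Differential Equations}, 250(3):1719--1746, 2011.

\bibitem{LR}
P.~G. Lemari\'e-Rieusset.
Une remarque sur l'analyticit\'e des solutions milds des \'equations de Navier--Stokes dans $\mathbb R^3$.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330:183--186, 2000.

\bibitem{LO}
C.~D. Levermore and M.~Oliver.
Analyticity of solutions for a generalized Euler equation.
{\em J. Differential Equations}, 133:321--339, 1997.

\bibitem{MW}
N.~Masmoudi and T.~K. Wong.
On the $H^s$ theory of hydrostatic Euler equations.
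{\em Arch. Ration. Mech. Anal.}, 204(1):231--271, 2012.

\bibitem{Renardy}
M.~Renardy.
Ill-posedness of the hydrostatic Euler and Navier--Stokes equations.
{\em Arch. Ration. Mech. Anal.}, 194(3):877--886, 2009.

\bibitem{RS}
M.~Rosenzweig and G.~Staffilani.
Global solutions of aggregation equations and other flows with random diffusion.
{\em Probab. Theory Related Fields}, 185(3):1219--1262, 2023.

\bibitem{WZ}
Y.-G. Wang and M.~Zhao.
Local and global existence for the stochastic Prandtl equation driven by multiplicative noises in two and three dimensions.
arXiv:2408.04546, 2024.

\bibitem{Wong}
T.~K. Wong.
Blowup of solutions of the hydrostatic Euler equations.
{\em Proc. Amer. Math. Soc.}, 143(3):1119--1125, 2015.

\end{thebibliography}
\end{document}
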